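\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\dd}{{\partial}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[subsection]{Remark}
\newtheorem{ex}[subsection]{Example}

\begin{document}
\title[Valuations and dual complexes]{Valuations, logarithmic derivatives, and dual complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arapura, Bakhtary and W{\l}odarczyk that the homotopy type of the dual complex of a normal crossing boundary, divisorial or not, is a proper birational invariant of its complement. The proof consists of one formula, which contracts the valuations centred on a smooth subvariety, followed by the nerve theorem. It uses no factorization theorem, no resolution of singularities, and no analytic or toroidal geometry.
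\end{abstract}
\maketitle

A finite collection of smooth subvarieties determines a cell complex, its dual complex, with a simplex for each connected component of each intersection. A blow-up can change this complex, but its homotopy type is much more stable. For boundary divisors this goes back to Danilov \cite{danilov}, who relied on Hironaka's theorems. Kontsevich and Soibelman \cite{ks}, Stepanov \cite{step} and Payne \cite{payne} obtained invariance results from the weak factorization theorem \cite{akmw,wlo}, and Thuillier \cite{th} obtained them from Berkovich's analytic geometry. Arapura, Bakhtary and W{\l}odarczyk proved the following form, in which the components may have any dimension and the complement may vary \cite[theorems 0.1, 7.5, 7.9]{abw}.

\begin{thm}\label{thm:intro}
Let $X$ and $X'$ be smooth complete varieties. Let $E\subset X$ and $E'\subset X'$ be unions of smooth subvarieties, each union being locally analytically a union of coordinate subspaces. If there is a proper birational map $X-E\dashrightarrow X'-E'$, then the dual complexes $\Sigma_E$ and $\Sigma_{E'}$ are homotopy equivalent.
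\end{thm}

Their proof refines weak factorization, follows the dual complex through three kinds of blow-up, and reduces to the divisorial case by an inductive construction of retractions. More recently, Burke \cite{burke} has defined a dual complex for arbitrary varieties, by means of hyperresolutions and an extension theorem for functors.

The proof given here runs as follows. Let $V(E)$ be the space of real valuations of $\C(X)$ centred on $E$. These are the valuations with no centre on $X-E$, so $V(E)=V(E')$. The components $E_i$ give an open cover of this space by the sets $V(E_i)$, which meet in the same pattern as the $E_i$. By the nerve theorem, it is enough to know that $V(S)$ is contractible when $S$ is smooth and irreducible. One blow-up makes $S$ a divisor $\{x_1=0\}$, and then the contraction is
$$v_t(f)=\min_\alpha\ \bigl\{\,v\bigl((x_1\dd_1)^{\alpha_1}\dd_2^{\alpha_2}\cdots\dd_n^{\alpha_n}f\bigr)+t|\alpha|\,\bigr\}.$$
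As $t$ goes from $\infty$ to $0$, this moves $v$ to a multiple of $\ord_S$.

The closest earlier work is Thuillier's \cite{th}. The idea of comparing the dual complex with a space of valuations is taken from there (see also \cite{ks}), and Payne \cite[\S 1]{payne} has remarked that the results of \cite{abw} should be accessible by extending that method. The formula for $v_t$ is a variant of the homotopies which Berkovich \cite{berk1,berk2} and Thuillier build from torus actions, so we do not claim contractibility itself as a new phenomenon. The simplification has two sources. First, Thuillier embeds the dual complex as a skeleton in an analytic space and retracts onto it, working from toric models by \'etale descent. The nerve argument needs no skeleton and never looks at a crossing, which is also why nondivisorial boundaries cost nothing extra. Second, $v_t$ can be read off from an ascending chain of ideals of logarithmic derivatives, of the kind familiar from resolution algorithms. This makes both its independence of coordinates and its continuity immediate.

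Section 1 fixes notation for valuations, and Section 2 constructs the contraction. Section 3 proves theorem \ref{thm:intro} under weaker hypotheses. Section 4, which is not needed for that theorem, recovers the filtered versions in \cite{abw}. We do not treat the bounds on weights in \cite{abw}, which are independent of theorem \ref{thm:intro}, nor Payne's refinement to simple homotopy type. Varieties are separated, irreducible and defined over $\C$, and closed subsets carry their reduced structure. (A disconnected smooth $X$ is handled one component at a time.)

\section{Valuations with a given centre}

Let $X$ be a variety with function field $K$. Write $\Val(K)$ for the set of valuations $v:K^*\to\R$ which are trivial on $\C^*$, with the topology of pointwise convergence, and put $v(0)=\infty$. The \emph{centre} of $v$ on $X$ is the scheme point whose local ring is dominated by the valuation ring of $v$. There is at most one such point. For $Z\subseteq X$, let
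$$V(Z)=\{v\in\Val(K)\mid v\text{ has a centre on $X$, and it lies in }Z\}.$$
A birational map is called \emph{proper} if the closure of its graph is proper over both the source and the target. This is automatic when both are complete. We always use a given birational map to identify the two function fields.

\begin{lemma}\label{lemma:basic}
\begin{enumerate}
\item[]
\item[(a)] If $W\subseteq X$ is open, then $V(W)$ is closed in $\Val(K)$. Hence $V(Z)$ is open in $V(X)$ for every closed $Z\subseteq X$.
\item[(b)] If $g:Y\to X$ is a proper birational morphism, then $V(g^{-1}Z)=V(Z)$ for all $Z\subseteq X$. Hence $V(X)=V(X')$ whenever $X\dashrightarrow X'$ is a proper birational map.
\end{enumerate}
\end{lemma}

\begin{proof}
A valuation has a centre on an affine open set $\Spec A$ exactly when $v\ge0$ on $A$, and the centre is then the prime $\{f\in A\mid v(f)>0\}$. The condition $v\geq 0$ on $A$ is closed, and $W$ is a finite union of affine open sets. This gives (a). The first statement of (b) is the valuative criterion of properness, and the second follows by applying it to the closure of the graph.
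\end{proof}

\section{Contracting the valuations centred on a smooth subvariety}

All of the geometry in the proof lies in the following statement.

\begin{prop}\label{prop:contract}
If $S\subsetneq X$ is a smooth irreducible closed subvariety of a smooth variety, then $V(S)$ is contractible.
\end{prop}

The blow-up of $X$ along $S$ is smooth, and the preimage of $S$ is a smooth irreducible divisor. By lemma \ref{lemma:basic}(b), we may therefore assume that $S$ is a divisor.

By a \emph{chart} we mean an affine open set $W=\Spec A$ meeting $S$, together with $x_1,\ldots,x_n\in A$ such that the $dx_i$ are a basis of $\Omega^1_A$ and $x_1$ generates the ideal of $S\cap W$. Finitely many charts cover $S$. Let $\dd_1,\ldots,\dd_n$ be the dual derivations. Then
$$\delta_1=x_1\dd_1,\quad \delta_2=\dd_2,\quad\ldots,\quad\delta_n=\dd_n$$
commute, and form a basis of the $A$-module $T$ of derivations preserving the ideal of $S\cap W$. For $v\in V(S\cap W)$, $t\in[0,\infty]$ and $f\in A$, set
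\begin{equation}\label{eq:flow}
v_t(f)=\min_{\alpha\in\N^n}\ \{\,v(\delta^\alpha f)+t|\alpha|\,\},
\end{equation}
where $\infty\cdot0=0$. Thus $v_\infty=v$.

\begin{ex}
Let $S=\{x_1=0\}\subset\mathbb{A}^2$, and let $v$ be the monomial valuation with weights $(a,b)$, where $a,b>0$. Then $v_t$ is monomial with weights $(a,\min(b,t))$, and $v_0=a\ord_S$.
\end{ex}

We need three lemmas.

\begin{lemma}\label{lemma:finite}
For each $f\in A$ there is an $N$, independent of $v$ and $t$, such that the minimum in \eqref{eq:flow} is attained with $|\alpha|\le N$. The minimum does not depend on the choice of $x_1,\ldots,x_n$.
\end{lemma}

\begin{proof}
Let $J_m\subseteq A$ be the ideal generated by all $\theta_1\cdots\theta_rf$ with $0\le r\le m$ and $\theta_i\in T$. This definition involves no coordinates. By the Leibniz rule, $J_m$ is generated by the $\delta^\alpha f$ with $|\alpha|\le m$. As $v\ge0$ on $A$, the least value $v(J_m)$ of $v$ on $J_m$ is taken on one of these generators. Therefore
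$$v_t(f)=\min_{m\geq 0}\ \{\,v(J_m)+tm\,\}.$$
Since $A$ is noetherian, $J_N=J_{N+1}=\cdots$ for some $N$, and the terms with $m>N$ can be dropped.
\end{proof}

\begin{lemma}\label{lemma:val}
The function $v_t$ extends uniquely to a valuation of $K$, and this lies in $V(S\cap W)$.
\end{lemma}

\begin{proof}
We may assume that $t<\infty$. Clearly $0\le v_t(f)\le v(f)$ and $v_t(f+g)\ge\min(v_t(f),v_t(g))$. Multiplicativity is proved as in Gauss's lemma. For nonzero $f,g\in A$, the formula
$$\delta^\gamma(fg)=\sum_{a+b=\gamma}\binom{\gamma}{a}\,\delta^af\,\delta^bg$$
gives $v_t(fg)\ge v_t(f)+v_t(g)$. Let $\alpha$ and $\beta$ be the lexicographically least indices attaining the minimum in \eqref{eq:flow} for $f$ and for $g$, and take $\gamma=\alpha+\beta$. Every pair $(a,b)\ne(\alpha,\beta)$ in the sum has $a<\alpha$ or $b<\beta$ lexicographically, so the term $(\alpha,\beta)$ has strictly smaller value under $v$ than all the others. Hence
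$$v(\delta^\gamma(fg))+t|\gamma|=v_t(f)+v_t(g),$$
and $v_t(fg)=v_t(f)+v_t(g)$. So $v_t$ extends to a valuation of $K$ centred on $W$. Each $\delta^\alpha x_1$ is $x_1$ or $0$, so $v_t(x_1)=v(x_1)>0$ and the centre lies in $S$.
\end{proof}

\begin{lemma}\label{lemma:end}
$v_0$ is a positive multiple of $\ord_S$.
\end{lemma}

\begin{proof}
The centre of $v_0$ is the prime ideal
$$\mathfrak p=\{f\in A\mid v(\delta^\alpha f)>0\text{ for all }\alpha\}.$$
It contains $x_1$ and is stable under $\dd_2,\ldots,\dd_n$. Choose a closed point $y\in S\cap W$ at which $\mathfrak p$ vanishes. For $f\in\mathfrak p$, all partial derivatives of $f|_S$ in the coordinates $x_2,\ldots,x_n$ vanish at $y$. Since $S$ is smooth and irreducible, $f|_S=0$. Thus $\mathfrak p=(x_1)$. It follows that $v_0$ vanishes on the units of the discrete valuation ring $A_{(x_1)}$, so $v_0=v(x_1)\ord_S$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:contract}]
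Replacing $W$ by a smaller affine neighbourhood of the centre of $v$ does not change $v_t$, because the new valuation agrees with the old one on $A$. Together with lemma \ref{lemma:finite}, this shows that $v_t$ is independent of the chart. We obtain a map
$$H:V(S)\times[0,\infty]\to V(S),\qquad H(v,t)=v_t.$$
Fix a chart and a nonzero $f\in A$. By lemma \ref{lemma:finite}, the real valued function $(v,t)\mapsto v_t(f)$ on $V(S\cap W)\times[0,\infty]$ is the minimum of finitely many continuous functions to $[0,\infty]$, so it is continuous. Every element of $K^*$ is a quotient of two such $f$, so $H$ is continuous on $V(S\cap W)\times[0,\infty]$. By lemma \ref{lemma:basic}(a), finitely many of these sets form a closed cover of the domain. Hence $H$ is continuous. By lemma \ref{lemma:end}, it is a homotopy from the identity to a map which factors through the ray $\R_{>0}\cdot\ord_S\subseteq V(S)$, and the ray is contractible.
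\end{proof}

\section{Boundary divisors and the nerve theorem}

Let $X$ be a smooth variety, and let $E=\bigcup E_i\subsetneq X$ be a closed subset with irreducible components $E_i$. Call $E$ a \emph{smooth arrangement} if every nonempty intersection $E_I=\bigcap_{i\in I}E_i$ is smooth. The sets in theorem \ref{thm:intro}, and in particular simple normal crossing divisors, are smooth arrangements. Indeed, each germ of an $E_i$ is then one of the coordinate subspaces, so each germ of an $E_I$ is a coordinate subspace as well.

The dual complex $\Sigma_E$ has one simplex $\sigma=(I,S)$, with vertex set $I$, for each nonempty $I$ and each connected component $S$ of $E_I$. It is a face of $\tau=(I',S')$, written $\sigma\le\tau$, when $I\subseteq I'$ and $S\supseteq S'$. Every such $S$ is smooth and connected, hence irreducible.

We use the nerve theorem in the following form. It is a statement of general topology, with no hypotheses on the spaces.

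\begin{thm}[McCord {\cite[theorem 6]{mccord}}]\label{thm:mccord}
Let $p:A\to B$ be continuous. If $p^{-1}(O)\to O$ is a weak homotopy equivalence for every $O$ in some basis of the topology of $B$, then so is $p$.
\end{thm}

Let $P$ be the finite set of simplices of $\Sigma_E$, with the topology having the sets $P_\sigma=\{\tau\mid\tau\ge\sigma\}$ as a basis. There are two natural maps
$$\Sigma_E\xrightarrow{\ \mu\ }P\xleftarrow{\ \pi\ }V(E).$$
The map $\mu$ sends a point to the simplex containing it in its interior. The map $\pi$ sends a valuation with centre $\xi$ to $(I,S)$, where $I=\{i\mid\xi\in E_i\}$ and $S$ is the component of $E_I$ containing $\xi$.

\begin{prop}\label{prop:nerve}
The maps $\mu$ and $\pi$ are continuous, and they are weak homotopy equivalences over every open subset of $P$.
\end{prop}

\begin{proof}
By theorem \ref{thm:mccord}, it suffices to show that for each $\sigma=(I,S)$, the set $P_\sigma$ and its two preimages are open and contractible. The set $P_\sigma$ is contracted by the homotopy which is the identity for time $<1$ and is constantly $\sigma$ at time $1$. The set $\mu^{-1}(P_\sigma)$ is the open star of $\sigma$, which contracts linearly to the barycentre of $\sigma$. Finally, $\pi(v)\ge\sigma$ exactly when the centre of $v$ lies in $S$. So $\pi^{-1}(P_\sigma)=V(S)$, which is open by lemma \ref{lemma:basic}(a) and contractible by proposition \ref{prop:contract}.
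\end{proof}

The next theorem contains theorem \ref{thm:intro}, since a birational map between complete varieties is proper.

\begin{thm}\label{thm:main}
Let $X\dashrightarrow X'$ be a proper birational map of smooth varieties, and let $E\subset X$ and $E'\subset X'$ be smooth arrangements. If the induced birational map $X-E\dashrightarrow X'-E'$ is proper, then $\Sigma_E$ and $\Sigma_{E'}$ are homotopy equivalent.
\end{thm}

\begin{proof}
By lemma \ref{lemma:basic}(b),
\begin{equation}\label{eq:same}
V(E)=V(X)-V(X-E)=V(X')-V(X'-E')=V(E').
\end{equation}
Proposition \ref{prop:nerve} now gives a chain of weak homotopy equivalences
\begin{equation}\label{eq:chain}
\Sigma_E\longrightarrow P\longleftarrow V(E)=V(E')\longrightarrow P'\longleftarrow\Sigma_{E'}.
\end{equation}
Two CW complexes joined by such a chain are homotopy equivalent, by Whitehead's theorem \cite[theorem 4.5, proposition 4.22]{hatcher}.
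\end{proof}

The same argument applies to fibres of resolutions, as in \cite[theorem 7.4]{abw}, whether or not they are divisors.

\begin{cor}
Let $Z\subsetneq Y$ be a closed subset of a variety, for example a point. Let $g:X\to Y$ be a resolution of singularities such that $g^{-1}(Z)$ is a smooth arrangement. Then the homotopy type of $\Sigma_{g^{-1}(Z)}$ does not depend on $g$.
\end{cor}

\begin{proof}
By lemma \ref{lemma:basic}(b), $V(g^{-1}Z)=V(Z)$ does not depend on $g$, so we again have the chain \eqref{eq:chain}.
\end{proof}

\section{Nested boundaries}

We finish with the version for chains of boundaries \cite[theorem 7.8, corollary 7.12]{abw}. It needs no further geometry. Maps and homotopies between spaces with increasing filtrations will be called \emph{filtered} if they respect each level.

\begin{thm}\label{thm:filtered}
In the situation of theorem \ref{thm:main}, let $E^1\subseteq\cdots\subseteq E^r=E$ and $E'^1\subseteq\cdots\subseteq E'^r=E'$ be unions of components, such that $X-E^j\dashrightarrow X'-E'^j$ is proper for every $j$. Then $\Sigma_{E^1}\subseteq\cdots\subseteq\Sigma_{E^r}$ and $\Sigma_{E'^1}\subseteq\cdots\subseteq\Sigma_{E'^r}$ are filtered homotopy equivalent.
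\end{thm}

\begin{proof}
Let $P^j\subseteq P$ be the open set of simplices with at least one vertex in $\Sigma_{E^j}$, and define $P'^j$ likewise. Then $\pi^{-1}(P^j)=V(E^j)$, and this equals $V(E'^j)$ as in \eqref{eq:same}. The set $\mu^{-1}(P^j)$ deformation retracts onto $\Sigma_{E^j}$: shrink the barycentric coordinates of the other vertices to zero, and renormalize. By proposition \ref{prop:nerve}, \eqref{eq:chain} is therefore a chain of filtered maps which are weak equivalences on each level.

Let $p:A\to B$ be any such filtered map, and let $L$ be a CW complex filtered by subcomplexes $\emptyset=L^0\subseteq L^1\subseteq\cdots\subseteq L^r=L$. We claim that $p$ induces a bijection $[L,A]\to[L,B]$ of filtered homotopy classes. Recall that, given a CW pair $(M,M_0)$ and a map from $M$ to the target of a weak equivalence, any lift up to homotopy over $M_0$ extends, together with its homotopy, over $M$ \cite[chapter 10, \S3]{may}. Apply this to $A^j\to B^j$ for $j=1,\ldots,r$ in turn. The pairs $(L^j,L^{j-1})$ give surjectivity, and the pairs
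$$\bigl(L^j\times[0,1],\ L^j\times\{0,1\}\cup L^{j-1}\times[0,1]\bigr)$$
give injectivity.

So \eqref{eq:chain} yields a bijection $[L,\Sigma_E]\cong[L,\Sigma_{E'}]$ which is natural in $L$. By Yoneda's lemma, it is induced by a filtered homotopy equivalence.
\end{proof}

\end{document}
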